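\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Open Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Log}{Log}
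\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Elite primes]{Elite primes and quadratic characters of Fermat numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A prime is called elite if all large Fermat numbers are quadratic
non-residues modulo it. K\v{r}\'{\i}\v{z}ek, Luca and Somer (2002) stated
that there are $O(x/(\log x)^2)$ elite primes up to $x$, but Just (2021)
found an error in their proof, and later arguments have fallen short of
this bound. We prove it unconditionally, for Fermat numbers to any base
and uniformly over all periodic patterns of Legendre symbols. The main
tool is a Brun--Titchmarsh inequality in cyclotomic fields which allows
factorable conductors of norm larger than any fixed power of $x$. We also
sharpen a bound of Just and Pollack for anti-elite integers, and derive a
power saving from any zero-free half-plane for Dirichlet $L$-functions.
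\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $F_n=2^{2^n}+1$ be the $n$-th Fermat number. After
Aigner~\cite{Aig}, an odd prime $p$ is called \emph{elite} if
$$
\leg{F_n}{p}=-1 \qquad\text{for all sufficiently large } n .
$$
Such a prime can replace $3$ as the base in P\'epin's primality test for
all but finitely many $F_n$. The first examples are $3,5,7,41,15361$, and
computations~\cite{CM} indicate that elite primes are very rare. Let
$E(x)$ be the number of them up to $x$.

K\v{r}\'{\i}\v{z}ek, Luca and Somer~\cite[Theorem~4]{KLS} stated the bound
$E(x)\ll x/(\log x)^2$. Just~\cite{Just} noticed that their proof
underestimates a product of Fermat numbers, and that after correction it
gives only $E(x)\ll x/(\log x)^{3/2}$. This left the following problem.

\begin{question}\label{q:KLS}
Is it true that $E(x)\ll x/(\log x)^2$?
\end{question}

Just and Pollack~\cite[Remark~3.3]{JP} suggested sorting the primes by
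the power of $2$ dividing $p-1$. Taheri and Saleh~\cite{TS} have recently
carried this out and obtained
\begin{equation}\label{eq:TS}
E(x)\ll \frac{x\log\log x}{(\log x)^2}.
\end{equation}
All these arguments use the symbols $\leg{F_n}{p}$ only for those $F_n$
which are smaller than a power of $x$. It is shown
in~\cite[Section~6]{TS}, under the Generalised Riemann Hypothesis (GRH),
that the number of primes passing such tests really has the order of
magnitude in~\eqref{eq:TS}. So further information is needed.

Here we answer Question~\ref{q:KLS} in the affirmative. The proof has
three ingredients.
\begin{itemize}
\item We follow the eventual cycle of $F_n$ modulo $p$ backwards. This
turns symbols $\leg{F_n}{p}$ with uncontrollably large $n$ into quadratic
residue symbols in cyclotomic fields. The first of these conditions, which
is still rational, is recorded in~\cite[Section~5]{TS}.
\item The resulting Hecke characters may have conductors of norm
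$x^{c\log\log x}$, but these conductors split into small factors. We
exploit this by the $q$-analogue of van der Corput's method, due to
Heath-Brown~\cite{HB} and Graham and Ringrose~\cite{GR}, which we carry
out in fields of growing degree.
\item We insert the resulting estimates into Selberg's sieve for ideals.
Compare the Brun--Titchmarsh form of the Chebotarev theorem of Thorner and
Zaman~\cite{TZ}, where conductors have norm at most a fixed power of $x$.
\end{itemize}

\subsection{Main results}

From now on we fix an integer $b\ge2$ and put
$$
F_n=b^{2^n}+1,\qquad n=0,1,\ldots .
$$
By a \emph{pattern} we mean a periodic sequence $\beps=(\eps_n)_{n\ge0}$
with values $\pm1$. We define
$$
\cP(\beps)=\left\{p\nmid 2b:\ \leg{F_n}{p}=\eps_n
\text{ for all sufficiently large } n\right\},
$$
and we write $E_b(x;\beps)$ for the number of primes $p\le x$ in
$\cP(\beps)$. An odd prime divides at most one $F_n$, so every prime
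$p\nmid 2b$ belongs to $\cP(\beps)$ for exactly one pattern $\beps$.

\begin{theorem}\label{thm:main}
For every pattern $\beps$ and all $x\ge2$ we have
$$
E_b(x;\beps)\ll \frac{x}{(\log x)^2},
$$
where the implied constant depends only on $b$.
\end{theorem}

The two constant patterns give the elite primes and the \emph{anti-elite}
primes of M\"uller~\cite{Mul}. For general $b$, the pattern $\eps_n=-1$
gives the generalised elite primes of M\"uller and Reinhart~\cite{MR}. In
particular, we have the following.

\begin{cor}\label{cor:KLS}
The answer to Question~\ref{q:KLS} is affirmative.
\end{cor}

The uniformity in $\beps$ lets us pass from primes to integers. For
$b=2$, a positive integer $A$ is called \emph{anti-elite} if the Jacobi
symbol $\leg{A}{F_n}$ equals $1$ for all large $n$. These integers are the
exceptional cases in the comparison of multiplicative orders by Just and
Pollack~\cite[Section~3]{JP}, who bound their number up to $x$ by
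$x/(\log x)^{1+o(1)}$.

\begin{cor}\label{cor:int}
For $x\ge2$ there are $O(x/\log x)$ anti-elite integers $A\le x$.
\end{cor}

We also record a conditional estimate. It needs only the decomposition
used in~\cite{JP,TS}, together with a smooth weight.

\begin{theorem}\label{thm:theta}
Let $1/2\le\theta<1$, and assume that no Dirichlet $L$-function has a zero
with real part greater than $\theta$. Then for every pattern $\beps$ and
all $x\ge2$ we have
$$
E_b(x;\beps)\ll x^{(1+\theta)/2},
$$
where the implied constant depends only on $b$ and $\theta$.
\end{theorem}

Under the GRH this gives $E(x)\ll x^{3/4}$, compared with $x^{5/6}$
in~\cite{Just} and $x^{3/4}(\log x)^{1/2}$ in~\cite{TS}. A zero-free
half-plane for Dirichlet $L$-functions has recently been
announced~\cite{OAI}. Granting that result, Theorem~\ref{thm:theta} gives
an unconditional power saving, which is stronger than
Theorem~\ref{thm:main}. We have not verified~\cite{OAI}, and
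Theorem~\ref{thm:main} and its corollaries do not depend on it. Their
proofs use no information on zeros of $L$-functions.

\section{Preliminaries}

\subsection{Notation and conventions}

The letters $p$ and $\ell$ denote rational primes, and $e(p)$ is the
exponent of $2$ in $p-1$. Constants implied by $O$ and $\ll$ may depend on
$b$, but never on the pattern or on the number fields which occur. We
write $\E$ for the average over a finite set and $\Nm\fa$ for the norm of
an ideal.

For $R=2^r$ with $r\ge3$ we put
$$
\zeta=e^{2\pi i/R},\qquad K=\Q(\zeta),\qquad \cO=\Z[\zeta].
$$
The field $K$ has degree $d=R/2$, it has $\nu=R/4$ complex places and no
real ones, and its discriminant is $d^d$. Its roots of unity form the
group $\mu_R$ of order $R$. Ideals are nonzero ideals of $\cO$. Hecke
characters are primitive and of finite order, and they vanish on ideals
not coprime to the conductor. For an abelian extension $L/K$ we identify
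the characters of $\Gal(L/K)$ with Hecke characters by class field theory,
see~\cite[Chapters~VI and~VII]{Neu}.

\subsection{Square classes of Fermat numbers}

The numbers $F_n$ are coprime to $b$, and no odd prime divides two of
them.

\begin{lemma}\label{lem:odd}
For every $n\ge2$ some prime $\ell\nmid 2b$ divides $F_n$ to an odd power.
\end{lemma}

\begin{proof}
We have $F_n=z^4+1$ with an integer $z\ge2$, so $F_n$ is not a square. If
$F_n=2y^2$, then $y^4-z^4=((z^4-1)/2)^2$. This contradicts Fermat's
theorem that a difference of two nonzero fourth powers is never a nonzero
square.
\end{proof}

\subsection{Following the cycle backwards}

\begin{lemma}\label{lem:back}
Let $p\in\cP(\beps)$. Write $b=\omega g$ in $\F_p^*$, where the order of
$\omega$ is a power of $2$ and the order of $g$ is odd. Then
$$
\leg{1+g^{2^n}}{p}=\eps_n\qquad\text{for all } n\ge0 .
$$
In particular, $\leg{F_n}{p}=\eps_n$ for all $n\ge e(p)$.
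\end{lemma}

\begin{proof}
Since $g$ has odd order, the sequence $g^{2^n}$ is purely periodic. Let
$M$ be a large common multiple of its period and the period of $\beps$.
Then $F_{n+M}=1+g^{2^{n+M}}=1+g^{2^n}$ in $\F_p$, and the Legendre symbol
of this element is $\eps_{n+M}=\eps_n$. The last assertion holds because
$\omega^{2^n}=1$ for $n\ge e(p)$.
\end{proof}

The conditions with $n\ge e(p)$ are those used in~\cite{JP,TS}. We need
them in the following form.

\begin{lemma}\label{lem:forward}
Let $T\ge3$, let $2\le a\le T$, and put $q=2^TF_2F_3\cdots F_{T-1}$. The
primes $p\in\cP(\beps)$ with $p\nmid q$ and $\max\{e(p),2\}=a$ lie in a
single coset of a subgroup of index $2^{T-2}$ in $(\Z/q\Z)^*$.
\end{lemma}

\begin{proof}
Let $\chi_n$ be the Dirichlet character of the field $\Q(\sqrt{F_n})$.
Consider the group of characters modulo $q$ generated by the characters
modulo $2^{a-1}$ and by $\chi_a,\ldots,\chi_{T-1}$. By
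Lemma~\ref{lem:odd}, the conductor of each $\chi_n$ has an odd prime
factor which divides none of the other conductors. So this group has order
$2^{a-2}2^{T-a}$. By Lemma~\ref{lem:back}, each of its generators is
constant on the primes in question.
\end{proof}

\subsection{Ideals and units of cyclotomic fields}\label{sec:geom}

We embed $K$ in $\C^\nu$ by choosing one embedding for each place. For
$z\in\C^\nu$ we put $\|z\|=\max|z_i|$. If all $z_i$ are nonzero, we also
put
$$
\Nm(z)=\prod_{i=1}^\nu|z_i|^2,\qquad
\Log z=(\log|z_1|^2,\ldots,\log|z_\nu|^2).
$$
Let $v(z)$ be the orthogonal projection of $\Log z$ to the hyperplane of
vectors with zero sum. The units give a lattice $\Log\cO^*$ in this
hyperplane. Let $V$ be its Voronoi cell, with part of the boundary removed
so that $V$ is a fundamental domain.

\begin{lemma}\label{lem:geom}
\textup{(i)} For every ideal $\fb$, each point of $\C^\nu$ is congruent
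modulo $\fb$ to a point $h$ with $\|h\|\le R^2(\Nm\fb)^{1/d}$.

\textup{(ii)} The cell $V$ contains the Euclidean ball of radius $1/3$
about the origin, and is contained in the ball of radius $R^2$.
\end{lemma}

\begin{proof}
(i) By Minkowski's theorem there is a nonzero $\beta\in\fb$ with
$\|\beta\|\le d^{1/2}(\Nm\fb)^{1/d}$. The elements $\beta\zeta^j$,
$0\le j<d$, lie in $\fb$ and form a real basis of $\C^\nu$. It suffices to
reduce modulo their integer span.

(ii) Let $u$ be a unit which is not a root of unity. Then $u\bar u-1$ is a
nonzero algebraic integer whose conjugates are real and exceed $-1$. One
of them is therefore at least $1$, so $\Log u$ has length at least
$\log2>2/3$. This gives the first inclusion.

The $\nu-1$ units $(1-\zeta^j)/(1-\zeta)$, with $j$ odd and $1<j<d$, are
multiplicatively independent~\cite[Lemma~8.1 and Theorem~8.2]{Wash}. Their
conjugates have absolute values between $1/R$ and $R$. Hence the covering
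radius of $\Log\cO^*$ is at most $\nu^{3/2}\log R\le R^2$.
\end{proof}

\subsection{Differencing of quadratic characters}

\begin{lemma}\label{lem:box}
Let $\fq$ be a squarefree ideal coprime to $2$. Let $\lambda$ be the
product of the quadratic characters of the fields $\cO/\fl$ over the
primes $\fl\mid\fq$. Let $g_1,\ldots,g_R$ be complex functions of
$h=(h_1,\ldots,h_R)\in(\cO/\fq)^R$ such that $|g_i|\le1$ and $g_i$ does
not depend on $h_i$. Then for every $u\in\cO/\fq$ we have
$$
\left|\E_h\,\lambda(u+h_1+\cdots+h_R)\prod_{i=1}^Rg_i(h)\right|
\le\left(\frac{4^{R\cdot16^{R+1}}}{\Nm\fq}\right)^{1/2^{R+2}}.
$$
\end{lemma}

\begin{proof}
We apply the Cauchy--Schwarz inequality $R$ times, each time duplicating
one variable $h_i$ and discarding $g_i$. This is the box norm inequality
of Gowers, see~\cite[Appendix~B]{GT}. It shows that the $2^R$-th power of
the left-hand side is at most
$$
\E_{w,t_1,\ldots,t_R\in\cO/\fq}
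\prod_{S\subseteq\{1,\ldots,R\}}\lambda(w+t_S),
\qquad\text{where } t_S=\sum_{i\in S}t_i .
$$
This is the product of the corresponding averages over the fields
$\cO/\fl$, each of absolute value at most $1$.

Consider one such field. The proportion of $(t_1,\ldots,t_R)$ with $t_S=0$
for some nonempty $S$ is at most $2^R/\Nm\fl$. For the other tuples the
polynomial $\prod_S(X+t_S)$ has a simple root at $0$, so Weil's
bound~\cite[Chapter~11]{IK} applies to the sum over $w$. Hence the average
is at most $2^{R+1}(\Nm\fl)^{-1/2}$ in absolute value. This does not
exceed $(\Nm\fl)^{-1/4}$ if $\Nm\fl\ge16^{R+1}$. Finally, since
$\prod_{\ell\le y}\ell\le4^y$, the norms of all prime ideals with
$\Nm\fl<16^{R+1}$ have product at most $4^{d\cdot16^{R+1}}$.
\end{proof}

\section{Hecke characters with factorable conductors}

In this section $x$ exceeds a sufficiently large absolute constant, and
all implied constants are absolute. We assume that
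\begin{equation}\label{eq:R}
8\le R=2^r\le\tfrac1{10}\log\log x,
\end{equation}
and we put
$$
Y=x^{1/30},\qquad \Delta=\exp\left(-(\log x)^{1/3}\right).
$$

A Hecke character $\chi$ of $K$ with conductor $\ff$ defines a primitive
character $\chi_\ff(u)=\chi(u\cO)$ of $(\cO/\ff)^*$, which we extend by
zero to $\cO/\ff$. We call $\chi$ \emph{factorable} if
$\ff=\fq_0\fq_1\cdots\fq_R$, where
\begin{itemize}
\item the ideals $\fq_i$ are pairwise coprime and have norm at most $Y$;
\item the product $\fq_1\cdots\fq_R$ is squarefree and coprime to $2$, and
the component of $\chi_\ff$ at each of its prime factors is the quadratic
character.
\end{itemize}
Some of the $\fq_i$ may be equal to $\cO$.

\subsection{Character sums over ideals}

\begin{lemma}\label{lem:ideals}
There is a number $\kappa>0$, depending only on $K$, with the following
property. For $y\ge x^{1/10}$ and every factorable character $\chi$,
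$$
\sum_{y/2<\Nm\fa\le y}\chi(\fa)=\bigl(\delta(\chi)+O(\Delta)\bigr)\kappa y,
$$
where $\delta(\chi)=1$ if $\chi$ is trivial and $\delta(\chi)=0$
otherwise.
\end{lemma}

\begin{proof}
We treat each ideal class separately. Fix an ideal $\fc$ and put
$y'=y\Nm\fc$. For $|t|\le1/2$ define
$$
\Omega_t=\left\{z\in(\C^*)^\nu:\ (1-t)y'/2<\Nm(z)\le(1+t)y',\ \
v(z)\in(1+t)V\right\}.
$$
If $\fa$ lies in the class of $\fc^{-1}$ and $y/2<\Nm\fa\le y$, then
$\fa\fc$ has exactly $R$ generators in $\Omega_0$. So this class
contributes $S/R$, where
$$
S=\sum_{\alpha\in\fc\cap\Omega_0}\psi(\alpha),\qquad
\psi(\alpha)=\chi(\alpha\fc^{-1}).
$$

\smallskip
\emph{Small translations.}
Put $\rho=R^3(Y^2\Nm\fc)^{1/d}$ and $\tau=\Delta^2$. By
Lemma~\ref{lem:geom}~(ii), each coordinate of a point $z\in\Omega_t$
satisfies $|z_i|\ge e^{-R^2}(y'/4)^{1/d}$. Since $y\ge Y^3$, it follows
from~\eqref{eq:R} that
$$
\rho/|z_i|\le R^3e^{R^2}(4/Y)^{1/d}\le\Delta^3 .
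$$
Adding a vector $h$ with $\|h\|\le\rho$ therefore changes both
$\log\Nm(z)$ and $v(z)$ by $O(R\Delta^3)$, which is $o(\tau)$. The closure
of $V$ is convex and contains the ball of radius $1/3$. Hence
\begin{equation}\label{eq:nest}
\Omega_t+h\subseteq\Omega_{t+\tau}
\qquad\text{for } \|h\|\le\rho \text{ and } |t|\le2\tau .
\end{equation}

In the coordinates $s=\Log z$, Lebesgue measure becomes
$\pi^\nu e^{s_1+\cdots+s_\nu}\,ds$. Thus
$$
\vol\Omega_t=Ay'(1+t)^{\nu-1}(1+3t),
$$
where $A>0$ depends only on $K$. By Lemma~\ref{lem:geom}~(i), the lattice
$\fc$ has a fundamental domain inside $\{\|h\|\le\rho\}$. Let
$|t|\le\tau$. By~\eqref{eq:nest}, the translates of this domain by the
points of $\fc\cap\Omega_t$ cover $\Omega_{t-\tau}$ and lie in
$\Omega_{t+\tau}$. As the covolume of $\fc$ is proportional to $\Nm\fc$,
we obtain
\begin{equation}\label{eq:count}
\#(\fc\cap\Omega_t)=(1+O(\Delta))\kappa_0y,\qquad |t|\le\tau,
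\end{equation}
with some $\kappa_0>0$ depending only on $K$.

Let $\kappa$ be $\kappa_0/R$ times the class number of $K$. If $\ff=\cO$,
then $\chi$ is a character of the class group, and the lemma follows
from~\eqref{eq:count} and orthogonality. So we assume that $\ff\ne\cO$. It
now suffices to show that $S\ll\Delta\kappa_0y$.

For $\|h\|\le\rho$, the set $\Omega_0+h$ lies between $\Omega_{-\tau}$ and
$\Omega_\tau$. Hence~\eqref{eq:count} gives
\begin{equation}\label{eq:shift}
S=\sum_{\alpha\in\fc\cap\Omega_0}\psi(\alpha+h)+O(\Delta\kappa_0y)
\qquad\text{for } h\in\fc,\ \|h\|\le\rho .
\end{equation}
Choose $\alpha_0\in\fc$ with $\alpha_0\fc^{-1}$ coprime to $\ff$. The
congruence $\alpha\equiv\iota(\alpha)\alpha_0\pmod{\fc\ff}$ defines an
isomorphism of $\cO$-modules $\iota:\fc/\fc\ff\to\cO/\ff$. Since $K$ has
no real places,
\begin{equation}\label{eq:psi}
\psi(\alpha)=\psi(\alpha_0)\chi_\ff(\iota(\alpha)).
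\end{equation}
We may suppose that $\fq_R$ has the largest norm among
$\fq_1,\ldots,\fq_R$.

\smallskip
\emph{The case $\Nm\fq_R\le\exp(\sqrt{\log x})$.}
Here $\Nm\ff\le Y\exp(R\sqrt{\log x})\le Y^2$. By
Lemma~\ref{lem:geom}~(i), the quotient $\fc/\fc\ff$ has a system of
representatives $h$ with $\|h\|\le\rho$. As $\chi_\ff$ is nontrivial, the
average of $\psi(\alpha+h)$ over these $h$ vanishes by~\eqref{eq:psi}. The
required bound follows from~\eqref{eq:shift}.

\smallskip
\emph{The case $\Nm\fq_R>\exp(\sqrt{\log x})$.}
For $0\le i<R$, Lemma~\ref{lem:geom}~(i) provides a system $H_i$ of
representatives of $\fc\fq_i/\fc\fq_i\fq_R$ whose elements satisfy
$\|h_i\|\le\rho/R$. The set $\iota(H_i)$ reduces to $0$ modulo $\fq_i$,
and it reduces bijectively onto $\cO/\fq_R$.

Write $\chi_\ff=\chi_0\cdots\chi_R$, where $\chi_i$ is a character modulo
$\fq_i$. Let $h=h_0+\cdots+h_{R-1}$ with $h_i\in H_i$. For $i<R$, the
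value $\chi_i(\iota(\alpha+h))$ does not depend on $h_i$. So
Lemma~\ref{lem:box} applies with $\lambda=\chi_R$. By~\eqref{eq:R} we have
$2^R\le(\log x)^{0.07}$ and $16^R\le(\log x)^{0.28}$. Therefore, for every
$\alpha\in\fc\cap\Omega_0$,
$$
\left|\E_{h_0,\ldots,h_{R-1}}\psi(\alpha+h)\right|
\le\exp\left(-\frac{\sqrt{\log x}}{2^{R+3}}\right)\le\Delta .
$$
Averaging~\eqref{eq:shift} over these $h$ and using~\eqref{eq:count}, we
again obtain $S\ll\Delta\kappa_0y$.
\end{proof}

\subsection{A Brun--Titchmarsh inequality}

It is essential below that the constant in the next bound does not grow
with the degree of $K$.

\begin{lemma}\label{lem:BT}
Let $L/K$ be an abelian extension of degree at most $(\log x)^2$ whose
characters are all factorable, and let $\sigma\in\Gal(L/K)$. The number of
primes $\fp$ of $K$ with $x/2<\Nm\fp\le x$ which are unramified in $L$ and
have Frobenius element $\sigma$ is
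$$
O\left(\frac{x}{[L:K]\log x}\right).
$$
\end{lemma}

\begin{proof}
Put
$$
f(\fa)=\frac1{[L:K]}\sum_\chi\overline{\chi(\sigma)}\chi(\fa),
$$
where $\chi$ runs over the characters of $\Gal(L/K)$. The characters with
$\chi(\fa)\neq0$ form a subgroup, on which the summand is a homomorphism.
Hence $f(\fa)\ge0$ for all $\fa$. Moreover, $f(\fp)=1$ for the primes to
be counted. By Lemma~\ref{lem:ideals} and multiplicativity, for
$\Nm\fb\le x^{2/5}$ we have
\begin{equation}\label{eq:typeI}
\sum_{\substack{x/2<\Nm\fa\le x\\ \fb\mid\fa}}f(\fa)
=\left(\frac1{[L:K]}+O(\Delta)\right)\frac{\kappa x}{\Nm\fb}.
\end{equation}

Let $z=x^{1/5}$ and $G=\sum_{\Nm\fd\le z}1/\Nm\fd$. Selberg's
construction~\cite[Chapter~6]{IK} uses only unique factorisation, so it
applies to ideals. It gives real weights $\lambda_\fd$, supported on
squarefree ideals of norm at most $z$, such that
$$
\lambda_\cO=1,\qquad|\lambda_\fd|\le1,\qquad
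\sum_{\fd_1,\fd_2}
\frac{\lambda_{\fd_1}\lambda_{\fd_2}}{\Nm(\fd_1\cap\fd_2)}\le\frac1G .
$$
By~\eqref{eq:typeI}, the number of our primes is at most
\begin{equation}\label{eq:selberg}
\begin{split}
\sum_{x/2<\Nm\fa\le x}&f(\fa)\Bigl(\sum_{\fd\mid\fa}\lambda_\fd\Bigr)^2\\
&\le\frac{\kappa x}{[L:K]G}
+O\Bigl(\Delta\kappa x\prod_{\Nm\fl\le z}\Bigl(1+\frac3{\Nm\fl}\Bigr)\Bigr).
\end{split}
\end{equation}

We apply Lemma~\ref{lem:ideals} to the trivial character on the dyadic
intervals between $x^{1/10}$ and $z$. This gives $G\gg\kappa\log x$, so
the first term in~\eqref{eq:selberg} has the required size.

At most $d$ prime ideals lie above each rational prime. By Mertens'
theorem, the product in~\eqref{eq:selberg} is therefore at most
$(\log x)^{4d}$, and also $\kappa\ll G\le(\log x)^{2d}$. So the error term
is $O(\Delta x(\log x)^{6d})$, which is $O(x/(\log x)^3)$
by~\eqref{eq:R}.
\end{proof}

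\section{Proof of Theorem~\ref{thm:main}}

\subsection{Initial reductions}

We may assume that $x$ is large in terms of $b$. Put
$$
N_e=\#\{p\in\cP(\beps):\ x/2<p\le x,\ e(p)=e\}.
$$
By dyadic summation, it suffices to prove that
$\sum_eN_e\ll x/(\log x)^2$.

Let $T$ be the largest integer with $b^{2^T}\le Y=x^{1/30}$, and let $r_0$
be the largest integer with $2^{r_0}\le\frac1{10}\log\log x$. Then
\begin{equation}\label{eq:T}
2^T\asymp\log x,\qquad T\asymp2^{r_0}\asymp\log\log x .
\end{equation}

Recall the classical Brun--Titchmarsh inequality~\cite{MV}: for
$q\le x^{1/2}$, a reduced residue class modulo $q$ contains
$O(x/(\varphi(q)\log x))$ primes up to $x$. For $e>T$ we apply it to the
class $1$ modulo $2^T$. For $e\le5$ we apply it to the classes given by
Lemma~\ref{lem:forward}, whose modulus is at most $2^TY\le x^{1/2}$. We
obtain
\begin{equation}\label{eq:extreme}
\sum_{e\le5}N_e+\sum_{e>T}N_e\ll\frac{x}{2^T\log x}.
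\end{equation}

Now fix $e$ with $6\le e\le T$, and put
$$
r=\min\{e-3,r_0\},\qquad R=2^r,\qquad a=e-r\ge3 .
$$
Then~\eqref{eq:R} holds. We claim that
\begin{equation}\label{eq:goal}
N_e\ll\frac{x}{2^{T+r}\log x}.
\end{equation}
The additional factor $2^{-r}$ comes from the conditions of
Lemma~\ref{lem:back} with $a\le n<e$.

\subsection{A family of abelian extensions}

Let $\xi$ be a primitive $2^{e+r}$-th root of unity, and let
$\beta=b^{1/R}$ be the positive real root. For $\eta\in\mu_R$ we define
$$
\gamma=\eta b^{2^a},\qquad
\alpha_n=1+\gamma^{2^{n-a}}\quad(a\le n<T),
$$
and we consider the fields
$$
M=K(\xi,\beta),\qquad
L_\eta=M\left(\sqrt{\alpha_a},\ldots,\sqrt{\alpha_{T-1}}\right).
$$
Since $\mu_R\subseteq K$, the extension $L_\eta/K$ is abelian, of exponent
dividing $2^e$. The extension $M/K$ is unramified outside $2b$.

\begin{lemma}\label{lem:degree}
We have $2^{T+2r}\ll[L_\eta:K]\le2^{T+2r}$.
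\end{lemma}

\begin{proof}
Clearly $[K(\xi):K]=2^e$. Let $D=[M:K(\xi)]$, so that $D\le R$. By Kummer
theory, $\beta^D\in\Q(\xi)$. Thus $\Q(\beta^D)$ is a real normal extension
of $\Q$. The conjugates of $\beta^D$ are then real and have the same
absolute value, so $\beta^{2D}=b^{2D/R}$ is rational. Taking the valuation
at a prime factor of $b$, we find that $D\gg R$. Since $e+r+T-a=T+2r$, it
remains to show that $[L_\eta:M]=2^{T-a}$.

If $n<n'$, then $\alpha_{n'}\equiv2\pmod{\alpha_n}$. So no prime ideal
coprime to $2$ divides two of the $\alpha_n$. It is therefore enough to
find, for each $n$, a prime of $M$ coprime to $2b$ at which $\alpha_n$ has
odd valuation.

Write $\alpha_n=1+\eta_nb^{2^n}$, where $\eta_n=\eta^{2^{n-a}}$ has order
$2^j$. The norm of $\alpha_n$ from $\Q(\eta_n)$ to $\Q$ equals
$$
\begin{cases}
F_n,& j=0,\\
(1-b^{2^{n-1}})F_{n-1},& j=1,\\
F_{n+j-1},& j\ge2 .
\end{cases}
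$$
The two factors in the middle case have no common odd prime divisor. As
$n\ge3$, Lemma~\ref{lem:odd} shows in each case that some prime
$\ell\nmid2b$ divides the norm to an odd power. Hence $\alpha_n$ has odd
valuation at some prime of $\Q(\eta_n)$ above $\ell$. This prime is
unramified in $M$, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:factorable}
Every character $\chi$ of $\Gal(L_\eta/K)$ is factorable.
\end{lemma}

\begin{proof}
Let $\ff$ be the conductor of $\chi$. The order of $\chi$ divides $2^e$,
so all ramification at primes coprime to $2$ is tame. Such primes
therefore divide $\ff$ at most once. At the prime above $2$, a local unit
congruent to $1$ modulo $2^{2e+1}$ is a $2^e$-th power by Hensel's lemma.
Hence the part $\fq_0$ of $\ff$ supported on the prime factors of $2b$
divides $2^{2e+1}b$. For large $x$ this gives
$$
\Nm\fq_0\le(2^{2T+1}b)^d\le Y .
$$

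Let $\fl$ be a prime factor of $\ff\fq_0^{-1}$. Its inertia group lies in
$\Gal(L_\eta/M)$, which has exponent $2$. So the component of $\chi_\ff$
at $\fl$ is quadratic. Also, $\fl$ divides some $\alpha_n$. Since
$T-a\ge r$, we have
\begin{equation}\label{eq:split}
(\gamma-1)\prod_{n=a}^{T-1}\alpha_n=b^{2^T}-1
=\prod_{i=1}^R\left(b^{2^{T-r}}-\zeta^i\right).
\end{equation}
Each factor on the right has norm at most
$(b^{2^{T-r}}+1)^{R/2}\le b^{2^T}\le Y$. We assign each $\fl$ to one
factor which it divides, and let $\fq_i$ be the product of the primes
assigned to the $i$-th factor. This is the required factorisation.
\end{proof}

\subsection{Frobenius elements}

Let $p$ be a prime counted by $N_e$. Write $p=1+2^ek$ with $k$ odd, and
write $b=\omega g$ as in Lemma~\ref{lem:back}, so that
$\omega^{2^e}=g^k=1$. Since $e\ge r$, there are $R/2$ primes $\fp$ of $K$
above $p$, each of norm $p$.

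Fix one of them. The order of $\omega^{2^a}$ divides $R$, so there is a
unique $\eta\in\mu_R$ with $\eta\equiv\omega^{-2^a}\pmod\fp$. For this
$\eta$ we have
$$
\gamma\equiv g^{2^a}\pmod\fp,\qquad \alpha_n\equiv1+g^{2^n}\pmod\fp .
$$
By Lemma~\ref{lem:back}, each $\alpha_n$ is a unit at $\fp$ with quadratic
character $\eps_n$. In particular, $\fp$ is unramified in $L_\eta$. Let
$\sigma$ be its Frobenius element. The quotient $\sigma(\beta)/\beta$ lies
in $\mu_R$, and modulo $\fp$ it is congruent to
$$
\beta^{p-1}=b^{2^ak}\equiv\omega^{2^ak}\equiv\eta^{-k}.
$$
Since $\mu_R$ injects into $\cO/\fp$, we conclude that
$$
\sigma(\xi)=\xi^{1+2^ek},\qquad
\sigma(\beta)=\eta^{-k}\beta,\qquad
\sigma\left(\sqrt{\alpha_n}\right)=\eps_n\sqrt{\alpha_n}.
$$
Thus both the field $L_\eta$ and the element $\sigma$ are determined by
$\eta$ and by the residue of $k$ modulo $R$. There are at most $R^2$ such
pairs.

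For large $x$ we have $2^{T+2r}\le(\log x)^2$. So, by
Lemmas~\ref{lem:degree} and~\ref{lem:factorable}, we can apply
Lemma~\ref{lem:BT} to each pair. Counting the primes $\fp$ in this way
gives
$$
\frac R2\,N_e\ll R^2\,\frac{x}{2^{T+2r}\log x}=\frac{x}{2^T\log x},
$$
which is~\eqref{eq:goal}.

\subsection{Final summation}

By~\eqref{eq:goal} and the choice of $r$,
$$
\sum_{e=6}^TN_e\ll\frac{x}{2^T\log x}\sum_{e=6}^T\left(2^{3-e}+2^{-r_0}\right)
\ll\frac{x}{2^T\log x}\left(1+\frac T{2^{r_0}}\right).
$$
Together with~\eqref{eq:T} and~\eqref{eq:extreme}, this gives
$\sum_eN_e\ll x/(\log x)^2$. None of the constants depends on $\beps$, and
Theorem~\ref{thm:main} is proved.

\section{Proof of Corollary~\ref{cor:int}}

Here $b=2$, so $F_n\equiv1\pmod8$ for $n\ge2$. By quadratic reciprocity,
for every positive integer $m$ the sequence $\leg{m}{F_n}$ eventually
agrees with a pattern $\beps(m)$. If $p$ is odd and $pm$ is anti-elite,
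then $p\in\cP(\beps(m))$.

There are $O(\log x)$ powers of $2$ up to $x$. Write any other anti-elite
$A\le x$ as $pm$, where $p$ is its largest prime factor, and suppose that
$2^{j-1}<p\le2^j$. Then $m\le x/2^{j-1}$, and $m$ has no prime factor
exceeding $2^j$.

For $X\ge1$ and $y\ge2$, the number of positive integers up to $X$ with no
prime factor exceeding $y$ is $O(X\exp(-\log X/(2\log y)))$. This is
\cite[Part~III, Theorem~5.1]{Ten} for $X\ge y$, and it is trivial
otherwise. So there are $O(x2^{-j}\exp(-(\log x)/(2j)))$ choices for $m$.
For each of them, Theorem~\ref{thm:main} leaves $O(2^j/j^2)$ choices for
$p$. The total number of $A$ is therefore
$$
\ll\log x+x\sum_{j\ge1}\frac1{j^2}\exp\left(-\frac{\log x}{2j}\right)
\ll\frac x{\log x}.
$$

\section{Proof of Theorem~\ref{thm:theta}}

Let $x$ be large. Fix a smooth function $w\ge0$ which is supported in
$[1/4,2]$ and equals $1$ on $[1/2,1]$, and let $\widetilde w$ be its
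Mellin transform. Let $\Lambda$ be the von Mangoldt function. For every
nonprincipal Dirichlet character $\chi$ modulo $q$ we have
\begin{equation}\label{eq:smooth}
\sum_m\Lambda(m)\chi(m)w(m/x)\ll x^\theta\log q .
\end{equation}
Indeed, replacing $\chi$ by the primitive character which induces it
changes the sum by $O(\log q)$. For a primitive character, the explicit
formula expresses the sum as $-\sum_\varrho\widetilde w(\varrho)x^\varrho$,
taken over the zeros of $L(s,\chi)$. The trivial zeros contribute $O(1)$.
In the critical strip we have $\widetilde w(s)\ll(1+|s|)^{-2}$, and there
are $O(\log(q(|t|+2)))$ zeros with ordinate in $[t,t+1]$;
see~\cite[Chapter~5]{IK}. This gives~\eqref{eq:smooth}.

This time we choose $T$ with $2^T\asymp x^{(1-\theta)/2}$. Let $q$ be as
in Lemma~\ref{lem:forward}, so that $\log q\ll2^T$. The number of primes
$p\le x$ with $e(p)>T$ or $p\mid q$ is $O(x/2^T+2^T)$.

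The other primes of $\cP(\beps)$ lie in at most $T$ cosets of subgroups of
index $2^{T-2}$ in $(\Z/q\Z)^*$. The indicator function of such a coset is
a linear combination of $2^{T-2}$ distinct characters, with coefficients
of modulus $2^{2-T}$. We sum it against the nonnegative weight
$\Lambda(m)w(m/x)$. By~\eqref{eq:smooth}, the number of primes in
$(x/2,x]$ lying in the coset is
$$
\ll\frac1{\log x}\left(\frac x{2^T}+2^Tx^\theta\right).
$$
Since $T\ll\log x$, the interval $(x/2,x]$ contains
$O(x^{(1+\theta)/2})$ primes of $\cP(\beps)$. Dyadic summation completes
the proof.

\section{Comments}

The backward conditions alone would not improve~\eqref{eq:TS}. Our bound
for the logarithm of the norm of the conductor of $L_\eta/K$ has order
$2^{T+r}$. A Brun--Titchmarsh inequality limited to conductors of norm
$x^{O(1)}$ would thus require $2^{T+r}\ll\log x$, and the gain
in~\eqref{eq:goal} would disappear. The factorisation~\eqref{eq:split}
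lets us keep $2^T\asymp\log x$ while $2^r$ grows to the order of
$\log\log x$. This matches the number of values of $e$ to be summed.

The proof also shows where the remaining difficulty lies. Let $W\to\infty$
with $x$. The primes with $2^{e(p)}>W\log x$ number $o(x/(\log x)^2)$ for
trivial reasons, and~\eqref{eq:goal} gives such a bound for each single
$e$ with $W\le e\le T$. When $2^{e(p)}$ is a large constant multiple of
$\log x$, however, the conditions of Lemma~\ref{lem:back} typically
involve Fermat numbers greater than $x$, whose prime factors we cannot
control. In that range we use nothing beyond $p\equiv1\pmod{2^{e(p)}}$.

Finally, all the bounds above are far larger than the numerical data
in~\cite{CM} suggest, and we have no result on whether there are
infinitely many elite primes.

\end{document}
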